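\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\kv}{\mathbf{k}}
\newcommand{\qv}{\mathbf{q}}
\newcommand{\nv}{\mathbf{n}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Two-loop exponents for epidemic spreading with long-range infections and incubation times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Epidemic processes with infection distances distributed as $r^{-d-\sigma}$ and incubation times distributed as $(\Delta t)^{-1-\kappa}$ have an absorbing phase transition whose exponents are known to first order in $\epsilon=d_c-d$, where $d_c=\sigma(3-\kappa^{-1})$. We carry this expansion to second order for general $\sigma$ and $\kappa$. An all-orders identity between the cubic vertex and the mass insertion reduces the calculation to two diagrams and gives $\beta+\gamma=2+A(\gamma-1)^2+\dots$. The coefficient $A(\sigma,\kappa)$ is obtained as an explicit convergent integral, shown to be positive, and evaluated in closed form for $\kappa=1$ and for $d=0$. We also derive the two-loop exponents of L\'evy-flight directed percolation at fixed $\sigma$, in closed form in one and two dimensions, and from them the second-order boundary between the L\'evy phase and the mixed phase. The formulas agree with the known two-loop exponents of ordinary directed percolation.
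\end{abstract}

\section{Introduction}

Whether an infection persists in a spatially extended population depends on the competition between transmission and recovery. In simple stochastic models survival and extinction are separated by a continuous transition into an absorbing state. The critical exponents of this transition are universal, and they are the main quantitative prediction of its field theory.

When transmission is local in space and time, the transition belongs to the class of directed percolation (DP) \cite{Janssen81,Grassberger82}. The exponents $\beta$, $\nu_\perp$ and $\nu_\parallel$ of the density, the correlation length and the correlation time are known analytically to two loops \cite{Janssen81,JT} and numerically to three loops \cite{Adz}.

Less is known for non-local transmission. For spatial L\'evy flights with $P(r)\sim r^{-d-\sigma}$, the one-loop exponents were derived by Janssen, Oerding, van Wijland and Hilhorst \cite{JOWH} and tested numerically in \cite{HH}. Janssen and Stenull \cite{JS} reached second order in a double expansion in $4-d$ and $2-\sigma$. At fixed $\sigma<2$ their result is of first order. For incubation times with $P(\Delta t)\sim(\Delta t)^{-1-\kappa}$ and local spreading, Jim\'enez-Dalmaroni \cite{JD} carried out a one-loop calculation.

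Adamek, Keller, Senftleben and Hinrichsen \cite{AKSH} combined the two mechanisms (see also the review \cite{Review}). Besides the DP phase, the L\'evy phase (L) and the incubation phase (I), they found a mixed phase (LI) with
\begin{equation}\label{oneloop}
\beta=1-\frac{\epsilon}{4\sigma},\qquad
\kappa\nu_\parallel=\sigma\nu_\perp=1+\frac{\epsilon}{4\sigma}
\end{equation}
to first order in $\epsilon=\sigma(3-\kappa^{-1})-d$. To our knowledge no higher order has been obtained for this phase.

In this paper we derive the next order, Eq.~(\ref{main}). A direct two-loop calculation is difficult, because with a fractional time derivative even the one-loop self-energy is not known in closed form \cite{JD}. We avoid this difficulty by studying a ratio of vertex functions from which all two-loop self-energy insertions cancel. The same idea yields the two-loop exponents of the L phase at fixed $\sigma$, Eq.~(\ref{Lexp}), and the L--LI phase boundary, Eq.~(\ref{boundary}). Like the field-theoretic results cited above, ours are statements of renormalized perturbation theory. We do not claim theorems about a lattice model.

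\section{Model and scaling relations}

In suitable units the density $\rho$ of infected individuals obeys \cite{AKSH}
\begin{equation}\label{langevin}
\bigl[\partial_t^\kappa+(-\nabla^2)^{\sigma/2}+\tau\bigr]\rho=-g\rho^2+\xi ,\qquad
\langle\xi(\mathbf x,t)\xi(\mathbf x',t')\rangle=2g\rho\,\delta^d(\mathbf x-\mathbf x')\delta(t-t').
\end{equation}
The fractional time derivative is causal and has the symbol $s^\kappa$, where $s=-i\omega$. For $\sigma<2$ and $1/3<\kappa<1$ the local terms $\nabla^2$ and $\partial_t$ are irrelevant near $d_c$. The cases $\kappa=1$ and $\sigma=2$ of (\ref{langevin}) are the field theories of the L and I phases, and together they give DP. The mixed phase near $\kappa=1$ is treated in Section~\ref{sec:phase}. Our expansion parameter is
\begin{equation}
y=\frac{\epsilon}{\sigma}=3-\frac d\sigma-\frac1\kappa .
\end{equation}

We take two standard facts from \cite{JOWH,JS,JD,AKSH}. First, after a shift of $\tau$ the theory is multiplicatively renormalizable, and for small $y>0$ it has an infrared-stable fixed point with a coupling of order $y$. Second, the counterterms are local, so that fractional operators are not renormalized.

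The susceptibility exponent is $\gamma=d\nu_\perp+\nu_\parallel-2\beta$. The second fact gives $\gamma=\sigma\nu_\perp$ in the phases L and LI, and $\gamma=\kappa\nu_\parallel$ in the phases I and LI. In the mixed phase, therefore,
\begin{equation}\label{exact}
\nu_\perp=\frac\gamma\sigma,\qquad \nu_\parallel=\frac\gamma\kappa,\qquad \beta=\gamma\Bigl(1-\frac y2\Bigr).
\end{equation}
These are the scaling relations of \cite{AKSH}. One further relation is needed to fix all exponents.

\section{Renormalization group calculation}

\subsection{Action and a vertex identity}

The action belonging to (\ref{langevin}) is
\begin{equation}
S=\int\dd^dx\,\dd t\,\Bigl\{\bar\psi\bigl[\partial_t^\kappa+(-\nabla^2)^{\sigma/2}+\tau\bigr]\psi+g(\bar\psi\psi^2-\bar\psi^2\psi)\Bigr\}.
\end{equation}
Its diagrams consist of lines directed forward in time, with propagator
\begin{equation}
G(p)=\frac1{a+s^\kappa},\qquad p=(\kv,s),\qquad a=k^\sigma+\tau ,
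\end{equation}
splitting vertices of weight $2g$, and merging vertices of weight $-2g$. We put $\lambda=4g^2$ and $\int_p=\int\dd^dk\,\dd\omega/(2\pi)^{d+1}$.

We work in the absorbing phase at zero external momenta, in the manner of the massive renormalization scheme \cite{Parisi}. Let $m$ be the inverse susceptibility and let $M=\dd m/\dd\tau$. Let $\Lambda$ be the one-particle irreducible vertex with one incoming and two outgoing legs, divided by $2g$. By rapidity reversal $\Lambda$ is also the normalized merging vertex, so a weak uniform source $h$ satisfies $h=m\rho+g\Lambda\rho^2+\dots$. Comparison with the scaling form $h=\Delta^{\beta+\gamma}F(\rho\Delta^{-\beta})$, where $\Delta=\tau-\tau_c$, gives
\begin{equation}\label{scal}
m\sim\Delta^\gamma,\qquad M\sim\Delta^{\gamma-1},\qquad\Lambda\sim\Delta^{\gamma-\beta}.
\end{equation}

Call a vertex a \emph{sink} if no internal line leaves it. In a loop diagram for $\Lambda$, each outgoing leg is attached either to a merging vertex, which is then a sink, or to a splitting vertex with one incoming and one outgoing internal line. The latest vertex of a diagram is a sink, so at most one leg is of the second kind.

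A leg of the second kind carries no momentum. It therefore replaces a line $G$ by $2gG^2=-2g\,\partial_\tau G$. Deleting the leg maps the diagrams in which a given leg is of this kind one-to-one onto irreducible self-energy diagrams with a marked line. The self-energy diagrams sum to $\tau-m$, so the marked ones sum to $-2g\,\partial_\tau(\tau-m)=2g(M-1)$. Either leg can play this role. If $2gX$ denotes the sum of the diagrams with two sinks, then $\Lambda=1+2(M-1)+X$, that is,
\begin{equation}\label{identity}
\frac{\Lambda}{M^2}=1+\frac{X-(M-1)^2}{M^2}.
\end{equation}
This identity holds to all orders and for any causal propagator.

To use it we introduce, at fixed bare coupling,
\begin{equation}\label{uzeta}
u=\frac{\dd\ln M}{\dd\ln m},\qquad \zeta=\frac{\dd\ln(\Lambda/M^2)}{\dd\ln m}.
\end{equation}
Multiplicative renormalization does not change these logarithmic derivatives. Both are thus power series in the renormalized coupling at the scale $m$, with coefficients that are regular at $y=0$. We shall see that $u$ has a non-zero linear term. Hence $u$ can serve as the coupling, and $\zeta$ is a power series in $u$ with regular coefficients. By (\ref{scal}) the fixed-point values are
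\begin{equation}\label{fp}
u^*=1-\frac1\gamma,\qquad\zeta^*=\frac{2-\beta-\gamma}{\gamma}.
\end{equation}

\subsection{Two-loop diagrams}\label{sec:twoloop}

To one loop, $m=\tau+\frac\lambda2\int_p|G(p)|^2$, and therefore
\begin{equation}
M=1-\lambda T+O(\lambda^2),\qquad T=\int_pG(p)^2G(-p).
\end{equation}
A vertex diagram with $n$ loops has $n+1$ splitting and $n$ merging vertices. Hence $X$ starts at two loops, where the sinks are its only merging vertices. Removing them leaves a binary tree with four leaves, which carry the momenta $p,-p,q,-q$.

There are 15 such labelled trees, three balanced and twelve comb-shaped. Each has weight $\lambda^2/4$, since the two lines entering a sink are interchangeable. A tree gives a reducible diagram exactly when the two leaves of one sink are siblings. This leaves two balanced trees and eight combs, whose values are respectively
\begin{equation}
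I_{\rm b}=\int_p\int_q|G(p)|^2|G(q)|^2|G(p+q)|^2,\qquad
I_{\rm c}=\int_p\int_q|G(p)|^2|G(q)|^2G(p+q)G(p).
\end{equation}
Equation~(\ref{identity}) becomes
\begin{equation}\label{R}
\frac\Lambda{M^2}=1+\lambda^2R+O(\lambda^3),\qquad R=\tfrac12I_{\rm b}+2I_{\rm c}-T^2 .
\end{equation}
To this order $\tau$ may be replaced by $m$ in $T$ and $R$.

We now move the frequency integrals onto the positive real $s$ axis. For $\kappa<1$ the only singularity of $G$ on the principal sheet is the cut along $s\le0$. Hence
\begin{equation}\label{spectral}
G(\kv,s)=\int_0^\infty\frac{\varrho_a(E)\,\dd E}{s+E},\qquad
\varrho_a(E)=\frac1\pi\,\frac{E^\kappa\sin\pi\kappa}{a^2+2aE^\kappa\cos\pi\kappa+E^{2\kappa}} .
\end{equation}
For $\kappa=1$ the same formula holds with $\varrho_a(E)=\delta(E-a)$. In the time domain the propagator is $\int\dd E\,\varrho_ae^{-Et}$. If $F(s)$ is the Laplace transform of a non-negative function of time, Parseval's formula therefore gives
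\begin{equation}\label{rule}
\int\frac{\dd\omega}{2\pi}\,G(\kv,i\omega)F(-i\omega)=\int_0^\infty\dd E\,\varrho_a(E)F(E).
\end{equation}
Likewise the Fourier transform of $|G|^2$ is $\int\dd E\,\varrho_a(E)G(\kv,E)e^{-E|t|}$. Separating positive and negative times, we get
\begin{equation}\label{H}
|G(p)|^2=H(p)+H(-p),\qquad H(\kv,s)=\int_0^\infty\frac{\varrho_a(E)\,G(\kv,E)}{s+E}\,\dd E .
\end{equation}

For $P=(\kv,E)$ with real $E>0$, define
\begin{equation}
K=\frac1{G(P)}=k^\sigma+\tau+E^\kappa,\qquad
\dd\mu=\frac{\dd^dk\,\dd E}{(2\pi)^d}\,\frac{\varrho_a(E)}{K^2}.
\end{equation}
In $I_{\rm b}$ we may replace $|G(p+q)|^2$ by $2H(p+q)$. Applying (\ref{rule}) to each loop frequency yields
\[
T=\int\dd\mu,\qquad
I_{\rm c}=\iint\dd\mu\,\dd\mu'\,K'G(P+P'),\qquad
\tfrac12I_{\rm b}=\iint\dd\mu\,\dd\mu'\,KK'H(P+P').
\]
Thus $R=\iint\dd\mu\,\dd\mu'\,\Omega$, where
\begin{equation}\label{Omega}
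\Omega=(K+K')\,G(P+P')-1+KK'H(P+P').
\end{equation}

Dimensional analysis gives $T\propto\tau^{-y}$ and $R\propto\tau^{-2y}$. The poles at $y=0$ come from $K,K'\gg\tau$, where $\tau$ can be dropped. There we use the variables $K$, $x=k^\sigma/K$ and the direction of $\kv$. From $\dd^dk\propto a^{d/\sigma-1}\dd a$ and (\ref{spectral}) we find, with the normalized measure on directions understood,
\begin{equation}\label{f}
\dd\mu=T_0\,K^{-y}\frac{\dd K}K\,f(x)\,\dd x,\qquad
f(x)\propto\frac{x^{d/\sigma-1}(1-x)^{1/\kappa}}{1-4x(1-x)\sin^2(\pi\kappa/2)} .
\end{equation}
Here $\int_0^1f\,\dd x=1$ and $T_0>0$ is a constant. For $\kappa=1$, $f(x)=\delta(x-\frac12)$.

The contribution of $\Omega$ is suppressed by a power of $K'/K$ when $K'\ll K$, and conversely. Hence $R$ has no subdivergence; Appendix~A gives the estimates. As $y\to0$,
\begin{equation}\label{poles}
T\simeq\frac{T_0}{y}\,\tau^{-y},\qquad R\simeq\frac{A\,T_0^2}{2y}\,\tau^{-2y},
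\end{equation}
with
\begin{equation}\label{A}
\boxed{\;A(\sigma,\kappa)=\int_0^\infty\frac{\dd r}r\int_0^1\!\!\int_0^1\dd x\,\dd x'f(x)f(x')\,
\bigl\langle(1+r)\,G(P+P')-1+r\,H(P+P')\bigr\rangle .\;}
\end{equation}
In this formula $\tau=0$ and $d=d_c$, the brackets average over the angle between $\kv$ and $\kv'$, and
\[
k^\sigma=x,\qquad E^\kappa=1-x,\qquad k'^\sigma=rx',\qquad E'^\kappa=r(1-x').
\]
Since $A$ is needed only at $y=0$, in a given dimension $d$ it may be evaluated at any point of the line $d_c(\sigma,\kappa)=d$ within a distance $O(y)$.

Inserting (\ref{poles}) into (\ref{uzeta}), the leading terms are $u=\lambda T_0m^{-y}$ and $\zeta=-A(\lambda T_0m^{-y})^2$. Consequently $\zeta=-Au^2+O(u^3,yu^2)$, and (\ref{fp}) gives
\begin{equation}\label{gap}
\beta+\gamma=2+A(\sigma,\kappa)\,(\gamma-1)^2+O\bigl((\gamma-1)^3\bigr).
\end{equation}
This derivation does not depend on which kinetic terms are renormalized. The relation therefore holds in the mixed phase, in the L phase with $A(\sigma,1)$, in the I phase with $A(2,\kappa)$, and for DP with $A(2,1)$.

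\subsection{Directed percolation and spatial L\'evy flights}\label{sec:L}

For $\kappa=1$, write $a_i=k_i^\sigma+\tau$ with $\kv_1+\kv_2+\kv_3=0$. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials of the $a_i$, and let $\int_k=\int\dd^dk/(2\pi)^d$. Then $T=\int_k1/(4a^2)$, $K=2a_1$, $K'=2a_2$, $G(P+P')=1/e_1$ and $H(P+P')=1/(2a_3e_1)$. It follows that $\Omega+1=2e_2/(a_3e_1)$. Permutation symmetry of the three momenta allows us to replace a factor $a_3$ by $e_1/3$:
\begin{equation}
R+T^2=\frac18\int_{k_1}\!\int_{k_2}\frac{e_2\,a_3}{e_1e_3^2}
=\frac1{24}\int_{k_1}\!\int_{k_2}\frac{e_2}{e_3^2}
=\frac1{16}\int_{k_1}\!\int_{k_2}\frac{a_1+a_2}{a_1^2a_2^2\,a_3}.
\end{equation}
Thus $\Omega$ may be replaced by $(a_1+a_2)/a_3-1$. With a unit vector $\nv$ in $d=2\sigma$ dimensions,
\[
A(\sigma,1)=\sigma\int_0^\infty\frac{\dd q}q\Bigl\langle\frac{1+q^\sigma}{|\nv+\qv|^\sigma}-1\Bigr\rangle
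=2\sigma\int_0^\infty\frac{\dd q}q\Bigl[\bigl\langle|\nv+\qv|^{-\sigma}\bigr\rangle-\Theta(1-q)\Bigr].
\]
The second form follows from the inversion $q\to1/q$, and $\Theta$ is the step function. The convolution formula for two powers gives
\[
\int_0^\infty\dd q\,q^{\eta-1}\bigl\langle|\nv+\qv|^{-\sigma}\bigr\rangle
=\frac{\Gamma(\sigma)\,\Gamma(\frac\eta2)\,\Gamma(\frac{\sigma-\eta}2)}{2\,\Gamma(\sigma-\frac\eta2)\,\Gamma(\frac{\sigma+\eta}2)} .
\]
Subtracting $1/\eta$ and letting $\eta\to0$, we obtain
\begin{equation}\label{A1}
A(\sigma,1)=\sigma\bigl[\Psi(1)+\Psi(\sigma)-2\Psi(\sigma/2)\bigr],
\end{equation}
where $\Psi$ is the digamma function. The same combination of digamma functions occurs at two loops in the long-range $\phi^4$ theory \cite{FMN,BGH}.

In the L phase the term $\partial_t$ is renormalized, so a second relation is required. The inverse propagator at $\kv=0$ is
\begin{equation}
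\Gamma_{11}(s)=s+\tau+\frac\lambda2\int_k\frac1{s+2a}
-\frac{\lambda^2}6\int_{k_1}\!\int_{k_2}\frac1{s+e_1}\Bigl(\sum_{i=1}^3\frac1{s+2a_i}\Bigr)^2+O(\lambda^3).
\end{equation}
The diagonal terms of the square are the self-energy insertion, of weight $\frac12$. The off-diagonal terms are the crossed diagram, of weight $1$.

Put $Y=\Gamma_{11}'(0)$, which scales as $\Delta^{\gamma-\nu_\parallel}$. To one loop, $Y=1-\lambda T/2$. The operator $2\partial_s-\partial_\tau$ annihilates $s+2a_i$ and maps $1/(s+e_1)$ to $1/(s+e_1)^2$. Applying it to $\Gamma_{11}$ gives $2Y-M$, and with $Y^2=2Y-1+(Y-1)^2$ we get
\begin{equation}
\frac{Y^2}M=1-\frac{\lambda^2}4R'+O(\lambda^3),\qquad
R'=\frac16\int_{k_1}\!\int_{k_2}\frac1{e_1^2}\Bigl(\sum_i\frac1{a_i}\Bigr)^2-T^2 .
\end{equation}

By symmetry, replace $\frac16(\sum_i1/a_i)^2$ by $1/(2a_1^2)+1/(a_2a_3)$, and write $T^2$ as twice the integral over $a_2>a_1$. The $k_2$ integral then converges at $d=2\sigma$, and $R'\simeq BT_0^2\tau^{-2y}/(2y)$ with
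\begin{equation}\label{B}
B(\sigma)=\lim_{\ell\to\infty}\Bigl[\frac{\sigma}{S_d}\int_{a_2<\ell}\dd^dk\;\frac{8+16/(a_2a_3)}{(1+a_2+a_3)^2}-2\ln\ell\Bigr].
\end{equation}
Here $a_2=k^\sigma$, $a_3=|\kv+\nv|^\sigma$, $d=2\sigma$, and $S_d$ is the area of the unit sphere. The argument that led to (\ref{gap}) now gives $\dd\ln(Y^2/M)/\dd\ln m=Bu^2/4+\dots$. At the fixed point this reads
\begin{equation}\label{second}
\gamma+1-2\nu_\parallel=\tfrac14B(\sigma)\,(\gamma-1)^2+O\bigl((\gamma-1)^3\bigr).
\end{equation}
Equation~(\ref{A1}) and Appendix~B yield the following values.
\begin{center}
\begin{tabular}{cccc}
\toprule
$d$&$\sigma$&$A(\sigma,1)$&$B(\sigma)$\\\midrule
1&$1/2$&$\pi/2+2\ln2$&$\pi+3-2\ln2$\\
2&$1$&$4\ln2$&$5/3+4\ln2$\\
4&$2$&$2$&$18\ln\frac43-2$\\\bottomrule
\end{tabular}
\end{center}

The last row provides an independent test. The two-loop DP exponents in $d=4-\varepsilon$ (Eq.~(3.14) of \cite{JS}) are equivalent to
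\begin{align*}
\beta&=1-\frac\varepsilon6+\frac{11-106\ln\frac43}{1728}\,\varepsilon^2,&
\gamma&=1+\frac\varepsilon6+\frac{85+106\ln\frac43}{1728}\,\varepsilon^2,\\
\nu_\parallel&=1+\frac\varepsilon{12}+\frac{109-110\ln\frac43}{3456}\,\varepsilon^2 .
\end{align*}
They give $\beta+\gamma=2+\varepsilon^2/18$ and $\gamma+1-2\nu_\parallel=(9\ln\frac43-1)\varepsilon^2/72$. Both agree exactly with (\ref{gap}) and (\ref{second}).

For the L phase put $\bar y=2-d/\sigma$ and $w=\gamma-1$. Hyperscaling and $\gamma=\sigma\nu_\perp$ give $2\beta+\gamma=(2-\bar y)\gamma+\nu_\parallel$. Inserting (\ref{gap}) and (\ref{second}), this becomes
\[
\bar y\,(1+w)=\tfrac72w-\bigl(2A+\tfrac18B\bigr)w^2+O(w^3).
\]
With $A=A(\sigma,1)$ and $B=B(\sigma)$, its solution up to $O(\bar y^3)$ is
\begin{equation}\label{Lexp}
\begin{aligned}
\sigma\nu_\perp=\gamma&=1+\frac27\bar y+\frac{28+16A+B}{343}\,\bar y^2,\\
\nu_\parallel&=1+\frac17\bar y+\frac{14+8A-3B}{343}\,\bar y^2,\\
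\beta&=1-\frac27\bar y+\frac{12A-B-28}{343}\,\bar y^2 .
\end{aligned}
\end{equation}
The first-order terms are those of \cite{JOWH}. The second-order terms do not require $2-\sigma$ to be small.

\subsection{L\'evy flights combined with incubation times}

In the mixed phase, (\ref{exact}) and (\ref{gap}) give $\gamma(2-y/2)=2+A(\gamma-1)^2+\dots$, so that
\begin{equation}\label{gamma}
\gamma=1+\frac y4+\frac{A+2}{32}\,y^2+O(y^3).
\end{equation}
Together with (\ref{exact}) this is our main result:
\begin{equation}\label{main}
\boxed{\;
\begin{aligned}
\beta&=1-\frac\epsilon{4\sigma}+\frac{A(\sigma,\kappa)-2}{32\,\sigma^2}\,\epsilon^2+O(\epsilon^3),\\
\nu_\parallel&=\frac1\kappa+\frac\epsilon{4\kappa\sigma}+\frac{A(\sigma,\kappa)+2}{32\,\kappa\sigma^2}\,\epsilon^2+O(\epsilon^3),\\
\nu_\perp&=\frac1\sigma+\frac\epsilon{4\sigma^2}+\frac{A(\sigma,\kappa)+2}{32\,\sigma^3}\,\epsilon^2+O(\epsilon^3).
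\end{aligned}\;}
\end{equation}

The sign of the correction can be read off from (\ref{A}) in every dimension $d\ge1$. For $\sigma\le2$ and $\kappa\le1$, concavity and subadditivity give
\[
\tfrac12\bigl(|\kv+\kv'|^\sigma+|\kv-\kv'|^\sigma\bigr)\le(k^2+k'^2)^{\sigma/2}\le k^\sigma+k'^\sigma,
\qquad(E+E')^\kappa\le E^\kappa+E'^\kappa .
\]
Hence $\langle1/G(P+P')\rangle\le1+r$. Jensen's inequality then yields $\langle G\rangle\ge(1+r)^{-1}$ and $\langle G^2\rangle\ge(1+r)^{-2}$. Next, inserting (\ref{spectral}) into (\ref{H}) and symmetrizing, we have for $s>0$
\[
H(\kv,s)=\frac12\iint\frac{\varrho_a(E)\varrho_a(E')\,\dd E\,\dd E'}{(s+E)(s+E')}\,\frac{2s+E+E'}{E+E'}\ge\frac12G(\kv,s)^2 .
\]
It follows that
\begin{equation}\label{positive}
A(\sigma,\kappa)\ge\int_0^\infty\frac{\dd r}{2(1+r)^2}=\frac12 .
\end{equation}
The equality $\beta+\gamma=2$, which holds at one loop, thus fails at two loops for all parameters, and always in the same direction.

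A second solvable case is $d=0$, the spreading process on a timeline \cite{BH}, whose mean-field boundary is $\kappa=1/3$. There are no momenta, and (\ref{H}) gives $G(E)=E^{-1/3}$ and $H(E)=E^{-2/3}$. Equation~(\ref{A}) reduces to Euler integrals:
\begin{align}
A\big|_{d=0}&=\int_0^\infty\frac{\dd r}r\Bigl[\frac{1+r}{(1+r^3)^{1/3}}-1+\frac r{(1+r^3)^{2/3}}\Bigr]\nonumber\\
&=\frac23\bigl[\Psi(1)-\Psi(\tfrac13)\bigr]+\frac{\Gamma(\frac13)^2}{3\,\Gamma(\frac23)}\approx3.470 .
\end{align}
The exponents follow from (\ref{gamma}) and (\ref{exact}) with $y=3-1/\kappa$.

At one loop, $\beta$ and $\gamma$ depend only on the effective dimension $d/\sigma+1/\kappa=3-y$. The values found above show that this ceases to be true at two loops. The coefficient $A$ is about $3.470$ on the timeline, and for $\kappa=1$ it is about $2.957$ in $d=1$ and $2.773$ in $d=2$.

\subsection{Phase diagram}\label{sec:phase}

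For $d<2\sigma$ the mixed phase extends beyond $\kappa=1$ \cite{AKSH}, and there the local term $\partial_t$ must be kept. We use the construction of Honkonen and Nalimov \cite{HN} in the form given in \cite{JS}, with the roles of space and time exchanged. For $1-\kappa=O(y)$, the frequency part of the inverse propagator is written as
\[
s+v\,\frac{s^\kappa-s}{1-\kappa},
\]
and $v$ is treated as a second small coupling.

The identity (\ref{identity}) and the invariance of $u$ and $\zeta$ are unaffected. Hence $\zeta=-A(\sigma,1)u^2$ up to terms of third order in $u$, $v$ and $y$. To first order the effective coefficient of $s$ has the logarithmic derivative $-v+u/2$, the second term coming from $Y=1-\lambda T/2$. Since $s^\kappa$ is not renormalized,
\begin{equation}
\frac{\dd v}{\dd\ln m}=v\Bigl(\kappa-1+v-\frac u2+\dots\Bigr).
\end{equation}
The fixed point $v^*=0$ is the L phase. The fixed point $v^*=1-\kappa+u^*/2+\dots$ is the mixed phase, where (\ref{exact}) holds. Because $v^*=O(y)$, Eq.~(\ref{main}) remains valid in this part of the mixed phase, with the closed form (\ref{A1}) for $A$.

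As in \cite{AKSH}, the boundary follows from the exact scaling dimension of $\bar\psi\,\partial_t^\kappa\psi$. This operator is relevant at the L fixed point when $\kappa\nu_\parallel<\gamma$. By (\ref{Lexp}) the boundary lies at
\begin{equation}\label{boundary}
\kappa_c=1+\frac{\bar y}7+\frac{7+8A+4B}{343}\,\bar y^2+O(\bar y^3),\qquad\bar y=2-\frac d\sigma .
\end{equation}
The numerator equals $19+8\pi+8\ln2$ in $d=1$ and $\frac{41}3+48\ln2$ in $d=2$. On the boundary $y=\frac87\bar y+\frac{8A+4B}{343}\bar y^2+\dots$. Inserting this into (\ref{gamma}) reproduces the first line of (\ref{Lexp}), so the exponents are continuous across the boundary to second order.

\section{Comparison with published simulations}

The section $\kappa=1$, $d=1$ simulated in \cite{AKSH} enters the mixed phase at $\sigma=1/2$, where $A$ is known in closed form. Along this section
\begin{equation}\label{section}
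\nu_\parallel=1+\frac y4+\frac{\pi+4+4\ln2}{64}\,y^2+O(y^3),\qquad y=2-\frac1\sigma .
\end{equation}
The table compares the truncated series with all estimates reported in \cite{AKSH} for this section with $1/2<\sigma\le2$.
\begin{center}
\begin{tabular}{lccccccc}
\toprule
$\sigma$&0.625&0.75&1&1.25&1.5&1.75&2\\\midrule
one loop&1.10&1.17&1.25&1.30&1.33&1.36&1.38\\
two loops&1.12&1.24&1.40&1.52&1.61&1.67&1.72\\
Ref.~\cite{AKSH}&1.12(4)&1.17(4)&1.34(5)&1.49(5)&1.56(4)&1.72(6)&1.83(5)\\\bottomrule
\end{tabular}
\end{center}
The largest discrepancy falls from about nine error bars to about two. This is only a consistency check, since $y$ reaches $3/2$ and the numbers depend on how the series is truncated. For $\kappa\le3/4$ the estimates of \cite{AKSH} in the mixed phase lie at or below the one-loop values, and the positive second-order term does not improve the agreement there. Slow crossover from mean-field behaviour is a possible reason, which we have not tested.

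\section{Conclusions}

The exponents of epidemic spreading with L\'evy flights and incubation times are now determined to second order, for general $\sigma$ and $\kappa$ in the mixed phase and at fixed $\sigma$ in the L\'evy phase. The calculation rests on the identity (\ref{identity}). Because of it, the relation (\ref{gap}) has the same form in all four fluctuation-dominated phases, and its coefficient depends only on the free propagator.

For $\kappa<1$ and $d\ge1$ we have obtained this coefficient as the integral (\ref{A}) with the bound (\ref{positive}), but not in closed form. In the I phase, (\ref{gap}) supplies one of the two relations needed at second order. The other requires the two-loop renormalization of the diffusion constant, which we have not calculated.

\appendix
\section{Convergence of the two-loop integral}

Let $1/3<\kappa<1$, $d\ge1$ and $\tau\ge0$, and let $y\ge0$ be small. The constants $C$ below are independent of $\tau$ and $y$. The denominator in (\ref{spectral}) is at least $K^2\cos^2(\pi\kappa/2)$, so $\dd\mu\le CK^{-3}\dd^dk\,\dd E$. The region $K\le\ell$ has volume at most $C\ell^{3-y}$.

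To bound $H$ we write
\[
H(\kv,E)=\int\frac{\dd\omega}{2\pi}\,|G(\kv,-i\omega)|^2\,\frac E{E^2+\omega^2}.
\]
Since $\mathrm{Re}\,(-i\omega)^\kappa\ge0$, we have $|G|^{-2}\ge a^2+|\omega|^{2\kappa}\ge a^{2-j}|\omega|^{j\kappa}$ for $0\le j\le2$. Hence $H\le Ca^{j-2}E^{-j\kappa}$ whenever $j\kappa<1$. Choose $j$ with $\kappa^{-1}-1<j<\min(2,\kappa^{-1})$. Using this bound for $a<K/2$, and the bound with $j=0$ otherwise, gives $H\le CK^{-j}a^{j-2}$. As $2-j<d/\sigma$ for small $y$,
\begin{equation}\label{vol}
\int_{K\le\ell}\dd^dk\,\dd E\;H\le C\ell^{1-y},\qquad
\int_{K\le\ell}\dd^dk\,\dd E\;G\le C\ell^{2-y}.
\end{equation}

Fix $P'$ and integrate over a shell $\ell\le K\le2\ell$ with $\ell\ge K'$. Change the integration variable to $P+P'$ and use (\ref{vol}). The last term of (\ref{Omega}) then contributes at most $C\ell^{-y}K'/\ell$, and the first two terms contribute at most $C\ell^{-y}$ in absolute value.

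For $K'\ll K$ the first two terms cancel further. Indeed $0\le(E+E')^\kappa-E^\kappa\le K'$ and $\bigl||\kv+\kv'|^\sigma-k^\sigma\bigr|\le CK(K'/K)^\delta$, where $\delta=\min(1,1/\sigma)$. Thus $(K+K')G(P+P')-1=O\bigl((K'/K)^\delta\bigr)$, and altogether
\[
\int_{\ell\le K\le2\ell}\dd\mu\,|\Omega|\le C\ell^{-y}(K'/\ell)^\delta .
\]
The sum over dyadic shells converges uniformly in $y$ and $\tau$. Since $\Omega$ is symmetric in $P$ and $P'$, this proves that (\ref{A}) converges absolutely. It also shows that the only singularity of $R$ at $y=0$ comes from the remaining integral $\int^\infty\dd K'\,K'^{-1-2y}$. Dominated convergence then gives the residue stated in (\ref{poles}).

\section{Evaluation of $B(\sigma)$}

\paragraph{$d=1$, $\sigma=1/2$.} The measure in (\ref{B}) is $\dd k/4$. On the two unbounded intervals $k>0$ and $k<-1$ put $\{a_2,a_3\}=\{\tan\alpha,\sec\alpha\}$. On $-1<k<0$ put $(a_2,a_3)=(\sin\alpha,\cos\alpha)$. Up to terms that vanish as $\ell\to\infty$, the integral is
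\[
\int_0^{\arctan\ell}\frac{8\tan\alpha+16\cos\alpha+4\sin\alpha\cos\alpha+8}{(1+\sin\alpha+\cos\alpha)^2}\,\dd\alpha .
\]
In the variable $\tan(\alpha/2)$ the integrand is rational. Its four terms give $2\ln\ell+3-6\ln2$, $16\ln2-8$, $\pi-4\ln2$ and $8-8\ln2$. Hence $B=\pi+3-2\ln2$.

\paragraph{$d=2$, $\sigma=1$.} The measure is $\dd^2k/2\pi$. Use elliptic coordinates $a_2+a_3=\cosh\chi$ and $a_2-a_3=\cos\varphi$, for which $\dd^2k=a_2a_3\,\dd\chi\,\dd\varphi$. After averaging over $\varphi$, the integral is asymptotically
\[
\int_0^{\ln4\ell}\frac{2\cosh^2\chi+15}{(1+\cosh\chi)^2}\,\dd\chi=2\ln4\ell-4+\frac{17}3+o(1).
\]
Hence $B=\frac53+4\ln2$.

\paragraph{$d=4$, $\sigma=2$.} With $\xi=|\kv+\nv/2|^2$ the measure is $\xi\,\dd\xi$, and $a_2+a_3=2\xi+\frac12$. The first term of (\ref{B}) gives $2\ln\ell+2\ln\frac43-2$. In the second term write $1/(a_2a_3)=(1/a_2+1/a_3)/(a_2+a_3)$ and use $\langle1/a_2\rangle=\langle1/a_3\rangle=1/\max(\xi,\frac14)$. With $z=2\xi+\frac12$ this term becomes
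\[
16\int_{1/2}^\infty\frac{\min(2z-1,1)}{z(z+1)^2}\,\dd z=16\ln\frac43 .
\]
Hence $B=18\ln\frac43-2$.

\begin{thebibliography}{99}
\bibitem{Janssen81} H.~K. Janssen, Z. Phys. B \textbf{42} (1981) 151.
\bibitem{Grassberger82} P. Grassberger, Z. Phys. B \textbf{47} (1982) 365.
\bibitem{JT} H.~K. Janssen and U.~C. T\"auber, Ann. Phys. \textbf{315} (2005) 147, arXiv:cond-mat/0409670.
\bibitem{Adz} L.~Ts. Adzhemyan et al., Phys. Rev. E \textbf{107} (2023) 064138, arXiv:2306.17057.
\bibitem{JOWH} H.~K. Janssen, K. Oerding, F. van Wijland and H.~J. Hilhorst, Eur. Phys. J. B \textbf{7} (1999) 137, arXiv:cond-mat/9807155.
\bibitem{HH} H. Hinrichsen and M. Howard, Eur. Phys. J. B \textbf{7} (1999) 635.
\bibitem{JS} H.~K. Janssen and O. Stenull, Phys. Rev. E \textbf{78} (2008) 061117, arXiv:0809.2344.
\bibitem{JD} A. Jim\'enez-Dalmaroni, Phys. Rev. E \textbf{74} (2006) 011123, arXiv:cond-mat/0603151.
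\bibitem{AKSH} J. Adamek, M. Keller, A. Senftleben and H. Hinrichsen, J. Stat. Mech. (2005) P09002, arXiv:cond-mat/0506541.
\bibitem{Review} H. Hinrichsen, J. Stat. Mech. (2007) P07006, arXiv:cond-mat/0702169.
\bibitem{Parisi} G. Parisi, J. Stat. Phys. \textbf{23} (1980) 49.
\bibitem{FMN} M.~E. Fisher, S.-K. Ma and B.~G. Nickel, Phys. Rev. Lett. \textbf{29} (1972) 917.
\bibitem{BGH} D. Benedetti, R. Gurau and S. Harribey, J. Phys. A \textbf{53} (2020) 445008, arXiv:2007.04603.
\bibitem{BH} A.~C. Barato and H. Hinrichsen, J. Stat. Mech. (2009) P02020, arXiv:0810.5491.
\bibitem{HN} J. Honkonen and M.~Yu. Nalimov, J. Phys. A \textbf{22} (1989) 751.
\end{thebibliography}
\end{document}
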